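\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Set membership with a few bit probes and a few bit changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of at most $n$ elements from a universe of size $m$ is to be
stored in $s$ bits, so that membership can be decided deterministically
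with $t$ adaptive bit probes, where $t$ is a constant. The exponent of
$m$ is about $1/t$ in the known general lower bounds on
$s$~\cite{BMRV,GR15}, and about $2/t$ in the general upper bounds of Garg
and Radhakrishnan~\cite{GR15,GR17}. We close this gap in terms of a
third parameter: the number $u$ of memory bits that change per stored
element. In the lower bounds below, $n$ is any number exceeding a
constant that depends on $t$.

\paragraph{For few changes:}
Every scheme has $s=\Omega(u^{-1}n(m/n)^{1/\ceil{t/2}})$. For even $t$
and polylogarithmic $u$ we match this up to polylogarithmic factors, for
all $n$. So $2/t$ is the right exponent when insertions must be cheap.
The bound also applies, with $u=t$, to all static schemes with monotone
query functions; among these, the Majority schemes of~\cite{GR17,BKST}
are optimal to within two probes.

\paragraph{In general:}
If $s/n=(m/n)^{1/d}$ and $u=(s/n)^{\alpha}$, for constants $d\ge1$ and
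$0\le\alpha\le1$, and $m/n$ is large, then
\[ t\geq(2-\alpha)d-1 .\]
This is tight up to an additive constant for $\alpha\le\frac12$ when
$n=m^{o(1)}$, and for every $\alpha<1$ when $n=o(\lg m)$.

\paragraph{For random graphs:}
With no restriction on $u$, a scheme whose probe locations are chosen at
random needs $s=\Omega(n(m/n)^{2/(t+1)})$ for odd $t$. This matches the
adaptive upper bound of~\cite{GR15} up to its factor $\lg m$.
\end{abstract}

\section{Introduction}

In the set membership problem, a set $S\subseteq[m]$ of size at most $n$
is written into a memory of bits, and the question ``Is $x$ in $S$?''
must be answered after looking at a few of them. Two simple solutions
show what is at stake. (Throughout, $\lg$ is the binary logarithm, the
number of probes is fixed, and hidden constants may depend on it.)
\begin{description}
\item[One table per digit:] If $n=1$, write the element as $t$ digits
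  and mark each digit in its own table. This takes $O(m^{1/t})$ bits and
  $t$ probes. A query succeeds only if it finds $t$ ones, and every one
  of them confirms a digit.
\item[Majority vote:] For larger $n$, a non-member may find all its
  locations marked by different members. The scheme of~\cite{GR17}
  therefore accepts on a majority of ones, and leaves suitable locations
  unmarked. For small sets it takes about $m^{2/t}$ bits: the same space
  now costs twice as many probes.
\end{description}
Both solutions alter only a few bits per stored element. We show that
the doubling is unavoidable for every scheme with this property, and we
find out how many bits must be altered to save a given part of it.

\begin{definition}
An \emph{$(m,n,s,t)$-scheme} consists of a string $\phi(S)\in\{0,1\}^s$
for every $S\subseteq[m]$ with $|S|\le n$, and a decision tree $T_x$ of
depth at most $t$ for every $x\in[m]$, such that $T_x$ answers Yes on
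$\phi(S)$ exactly when $x\in S$. The scheme has \emph{weight} at most $w$
if all the strings $\phi(S)$ are within Hamming distance $w$ of one fixed
string. It is \emph{monotone} if every $T_x$ computes a monotone function.

A \emph{$u$-incremental} structure has decision trees as above and a
fixed initial memory that represents the empty set. Any sequence of
$j\le n$ insertions makes at most $uj$ bit changes in total, and after
each insertion the trees answer correctly for the current set.
\end{definition}

\begin{remark}\label{rem:weight}
An insertion is charged only for the bits it changes; reading and
computation are free. A $u$-incremental structure gives a scheme of
weight $un$, by inserting the elements of $S$ in increasing order.
Conversely, a scheme of weight $w$ gives a $2w$-incremental structure.
A monotone scheme may be assumed to have weight $tn$: reset to $0$ every
bit of $\phi(S)$ that no member of $S$ reads. Members then follow the
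same paths as before, and non-members are still rejected.
\end{remark}

Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV} proved that
every scheme has $s=\Omega(n(m/n)^{1/t})$. Following work of Alon and
Feige~\cite{AF} on two, three and four probes, Garg and
Radhakrishnan~\cite{GR15} raised the exponent of $m$ to
$\frac1{t-1}(1-\frac{4^t}{n})$ for $n\ge4^t$. For odd $t$, they also
gave~\cite{GR15,GR17} adaptive schemes (for $t\ge3$ and
$n\le m^{1-\eps}$) and non-adaptive Majority schemes (for $t\ge5$) with
\[
 s=O\bigl(n(m/n)^{\frac2{t+1}}\lg m\bigr)
 \qquad\text{and}\qquad
 s=O\bigl(n(m/n)^{\frac2{t-1}}\lg\tfrac{2m}{n}\bigr),
\]
respectively. Baig, Kumar, Saw and Tripathi~\cite{BKST} recently removed
the logarithm from the second bound, and listed the gap between the
exponents as open. We know of no earlier lower bound that approaches
$2/t$, even for monotone or incremental schemes. Our main result is the
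following.

\begin{theorem}[Result 1, lower bound]\label{thm:lb}
For every $t$ there is a constant $C$ with the following property. Let
$C\le n\le m$ and $u\ge1$. If there is an $(m,n,s,t)$-scheme of weight at
most $un$, then for every $k\in\{0,1,\dots,t\}$,
\[
 \frac mn\;\le\;C\max\left\{\Bigl(\frac sn\Bigr)^{k},\;
 \Bigl(\frac sn\Bigr)^{t-k}u^{k}\right\}.
\]
In particular, taking $k=\floor{t/2}$, we have
$s\ge\frac{n}{Cu}\left(\frac mn\right)^{1/\ceil{t/2}}$.
\end{theorem}

If $s/n=(m/n)^{1/d}$ and $u=(s/n)^\alpha$, the choice
$k=\min\{t,\ceil d-1\}$ gives $t\ge(2-\alpha)d-(1-\alpha)$ once $m/n$ is
large. By Remark~\ref{rem:weight}, the theorem covers all
$u$-incremental structures, and all monotone schemes with $u=t$. For odd
$t\ge5$, it follows that no monotone scheme with $t-2$ probes, adaptive
or not, beats the $t$-probe Majority scheme of~\cite{BKST} by more than
a constant factor. Next we show that the bound is nearly attained.

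\begin{theorem}[Result 2, upper bounds]\label{thm:ub}
Fix integers $k\ge2$ and $0\le a<k$, and let $m$ be large.
\begin{enumerate}
\item[(a)] For every $n\le m$ there is an $O(\lg^3m)$-incremental
  structure with $t=2k$ probes and
  $s=O(n(m/n)^{1/k}\lg\frac{2m}n)$.
\item[(b)] If $a\le k/2$, there is a scheme with $t=2k-a+1$ probes, space
  $m^{1/k}(n\lg m)^{O(1)}$ and weight $m^{a/k^2}(n\lg m)^{O(1)}$.
\item[(c)] If $n=o(\lg m)$, there is a scheme with $t=2k-a+2$ probes,
  space $m^{1/k+o(1)}$ and weight $m^{a/k^2+o(1)}$.
\end{enumerate}
\end{theorem}

Thus, for even $t\ge4$ and all $n\ge C$, the least space of a structure
with $\Theta(\lg^3m)$ changes allowed per insertion is $n(m/n)^{2/t}$, up
to polylogarithmic factors. For polynomially many changes, we compare
parts (b) and (c) with Theorem~\ref{thm:lb}, applied with $k-1$ in place
of $k$. That theorem gives $t\ge2k-1-a+\frac ak$, and so we have the
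following.

\begin{corollary}[The trade-off]\label{cor:tradeoff}
Let $1\le a<k$, and let $n=m^{o(1)}$ tend to infinity. Let $t^*$ be the
least number of probes that permits space $m^{1/k+o(1)}$ together with
$m^{a/k^2+o(1)}$ changes per insertion. Then $t^*\ge2k-a$. Moreover,
$t^*\le2k-a+1$ if $a\le k/2$, and $t^*\le2k-a+2$ if $n=o(\lg m)$.
\end{corollary}

The adaptive scheme of~\cite{GR15} is not designed to have small weight.
Its probe locations, however, are chosen at random, and for such schemes
we need no assumption on the weight. In a \emph{random query scheme}, the
memory consists of arrays of $s$ bits each. All elements share one tree
of depth $t$, whose leaves carry answers and whose internal nodes name
arrays; the nodes on a path name different arrays. Each element has one
location in each array, and all these locations are uniform and
independent. The random graphs of~\cite{GR15,GR17} are of this form.

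\begin{theorem}[Result 3, random graphs]\label{thm:random}
For every $t$ there is a constant $C$ such that the following holds
whenever $C\le n\le s$ and $m/n\ge C(s/n)^{\floor{t/2}+1}$. With
probability at least $0.99$, a random query scheme admits no correct
choice of the strings $\phi(S)$.
\end{theorem}

For odd $t$ this gives the exponent $\frac2{t+1}$, so the analysis of
random graphs in~\cite{GR15} is tight up to the factor $\lg m$.

These results do not determine the space needed when both the weight and
the query scheme are unrestricted. When $u$ is close to $s/n$,
Theorem~\ref{thm:lb} says no more than the bound of~\cite{BMRV}. Some
restriction is necessary for the exponent $2/t$, since the schemes in
Theorem~\ref{thm:ub}~(b) and~(c) go below it when $a$ is large.

\paragraph{What is new, what is borrowed:}
Think of the memory as mostly zero, and let $m/n=(s/n)^d$. The counting
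argument of~\cite{BMRV} says that each bit a member reads is worth at
most $\lg(s/n)$ bits of information about that member, so $d$ probes are
needed. We show that a zero is worth at most $\lg u+O(1)$ bits. By itself
this gives nothing, because the members of a typical set need hardly read
a zero. The main new step is a \emph{forcing lemma}, valid for all
schemes: there are sets in which many members must read at least $d-1$
zeros, and these members can be made to look like a uniformly random
sample of the universe. Such members cannot be described briefly, so
their queries need about $(1-\alpha)d$ further probes.

Building a hard set from hard sets for the two subtrees is an idea from
the lower bound of~\cite{GR15}. There, the first probe is fixed in both
branches. We fix it only in the branch for zero, and only at the
locations that the test for the other branch happens to use. An adversary
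that calls itself twice per probe also appears in work on dynamic
dictionaries~\cite{Sundar,YZ}. Our estimate for zeros rests on the
maximal disjoint family from the proof of the sunflower lemma~\cite{ER};
related arguments are used for relaxed locally decodable codes~\cite{GL}.

In the upper bounds, the use of Hall-type assignments to steer decision
trees comes from~\cite{AF,GR15}, and the scheme in part~(a) is their
combination of a filter and a tree, with different parameters. We take
from~\cite{BKST} the observation that expansion alone limits the number
of troublesome non-members. The bound on the length of augmenting paths
is standard; see, for example,~\cite{FPSS}. The additional idea in
parts~(b) and~(c) is to let the unused locations of an array tell the
query how to check, cheaply, that it has strayed.

\subsection{Other related work}

The bit-probe model is surveyed in~\cite{NRR}. Lewenstein, Munro,
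Nicholson and Raman~\cite{LMNR} give explicit schemes with exponent close
to $1/t$ when $t$ is much larger than $\lg n$. As the case $n=1$ already
shows, our assumption $n\ge C(t)$ cannot be dropped; we have not tried to
optimize $C(t)$, which grows very quickly. With quantum probes the
exponent $1/t$ is achievable~\cite{DGPR}. Korten, Pitassi and
Impagliazzo~\cite{KPI} obtain exponents near $2/t$ for static problems
whose answers exhibit limited independence. Membership for sparse sets is
not such a problem, since almost all its answers are No.

Yingchareonthawornchai and Zuzic~\cite{YZ} also charge insertions only
for their changes. They prove that a deterministic dictionary with $O(n)$
words of $2\lg n$ bits and $t$-probe queries makes $n^{\eps}$ changes per
insertion, with $\eps=2^{-O(2^t)}$. Our results concern one-bit cells and
larger space, and there they locate the trade-off to within one or two
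probes. Compression of random sources with local decoding and local
updates is studied in~\cite{VT}.

\section{The forcing lemma}\label{sec:forcing}

After adding dummy probes, we may assume that every $T_x$ is a complete
binary tree of depth $t$. We name a node by the string of bits that leads
to it. For $|\sigma|<t$, let $h_\sigma(x)$ be the location that $T_x$
probes at $\sigma$. Let $z$ be a memory, and let $\tau$ extend $\sigma$.
We say that $x$ \emph{travels from $\sigma$ to $\tau$} under $z$ if
$T_x$, started at $\sigma$ and run on $z$, reaches $\tau$. If $\sigma$ is
the root, we say that $x$ \emph{follows} $\tau$. In this section we
assume only that each function $h_\sigma$ takes at most $s$ values.

\begin{definition}[Defaults]
A \emph{rule} $b$ assigns a bit $b(\sigma)$ to each internal node
$\sigma$. The step from $\sigma$ to $\sigma b(\sigma)$ is a
\emph{default step}, and $D_b(\tau)$ is the number of default steps on
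the path from the root to $\tau$. Suppose a rule $b_S$ has been chosen
for each set $S$. We write $F_k(S)$ for the set of $x\in S$ that follow,
under $\phi(S)$, a leaf $\tau$ with $D_{b_S}(\tau)\ge k$.
\end{definition}

In Section~\ref{sec:lb} all defaults are $0$. In
Section~\ref{sec:random} the default is the majority bit of an array.

\begin{lemma}[Forcing lemma]\label{lm:forcing}
For every $t$ there are constants $\eps\in(0,1)$ and $C_0$ with the
following property. Let $0\le k\le t$, $C_0\le n\le s$ and
$m/n\ge C_0(s/n)^k$. Fix a scheme, a choice of rules $b_S$, and an
integer $1\le\ell\le\eps n$. Then there are a random set $S$ of size at
most $n$ and a random sequence $X=(X_1,\dots,X_\ell)$, jointly
distributed, such that $X$ is uniform on $[m]^\ell$ and
\[ \E\,\bigl|F_k(S)\cap\{X_1,\dots,X_\ell\}\bigr|\;\ge\;\eps\ell .\]
\end{lemma}

The set $S$ will be read off from random lists, which we build
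recursively. Fix $k$ and a rule $b$. Call a node $\tau$ \emph{terminal}
if $D_b(\tau)=k$ or $|\tau|=t$. We consider only nodes that have no
terminal proper prefix.

In the recursion we work with a finite probability space $(\Omega,\mu)$,
in which each point $\omega$ carries an element $x(\omega)\in[m]$. For
$x\in[m]$, let $\mu(x)$ be the probability that a point carries $x$. An
\emph{entry} of a list is a pair $(\omega,\tau)$ with $\tau$ terminal.
Entries are drawn one after another. The \emph{source} of an entry is the
conditional distribution of its element, given all earlier random
choices.

The \emph{distance} between two distributions on $\Omega^\ell$ is the
least expected number of differing coordinates over all couplings. It is
convex, obeys the triangle inequality, and is at least the total
variation distance. It does not grow when the same random transitions are
applied, independently, to the coordinates on both sides.

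\begin{lemma}\label{lm:lists}
For every node $\sigma$ and every $\delta\in(0,1]$ there is an integer
$g$, depending only on $t,k,b,\sigma$ and $\delta$, with the following
property. For every integer $N\ge1$ and every $(\Omega,\mu)$ there is a
random list $L$ of entries $(\omega,\tau)$, with $\tau$ extending
$\sigma$. Its length lies between $N$ and $gN$; the length and the nodes
$\tau$ are not random, and do not depend on $(\Omega,\mu)$. Furthermore:
\begin{enumerate}
\item[(P1)] Let $A\subseteq\Omega$ and $\mu(A)\ge\delta$. With
  probability at least $1-2^{-N}$, for every memory $z$ there are at
  least $N$ entries $(\omega,\tau)$ such that $\omega\in A$ and
  $x(\omega)$ travels from $\sigma$ to $\tau$ under $z$.
\item[(P2)] The point at each position of $L$ has distribution $\mu$. For
  every $\ell$, the points at $\ell$ independent uniform positions have a
  joint distribution within distance $g\ell^2/N$ of $\mu^\ell$.
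\item[(P3)] Fix a position, with node $\tau$, element $x$ and source
  $\nu$, and let $j=D_b(\tau)-D_b(\sigma)$. For every $\lambda\ge1$,
  \[ \Pr\Bigl[\nu(x)>\bigl(\lambda^2(1+s/N)\bigr)^j\mu(x)\Bigr]
     \le g/\lambda .\]
\end{enumerate}
\end{lemma}

Property (P1) says that no memory can divert all the entries from their
terminal nodes. Property (P2) says that a small sample of the list looks
independent, and (P3) will show that few elements occur twice.

\begin{proof}[Proof of Lemma~\ref{lm:forcing}]
There are $Q=2^{2^t-1}$ rules. Let $g$ be the largest constant that
Lemma~\ref{lm:lists} gives for the root and $\delta=1$, over all $k$ and
$b$. Put $N=\floor{n/(Qg)}$. We take $C_0$ so large that $N\ge n/(2Qg)$
and $Q2^{-N}\le\frac14$. For each rule $b$, independently, draw a list
$L^b$ for the root, with $\mu$ uniform on $\Omega=[m]$. Concatenate these
lists. There are at most $QgN\le n$ entries in all.

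Call an entry a \emph{repeat} if its element occurs in an earlier entry.
Let $\lambda=8Qg^2$ and $\rho=(\lambda^2(1+s/N))^k/m$. Given the past,
the earlier elements whose probability under the source is at most $\rho$
have total probability at most $n\rho$. So, by (P3), an entry is a repeat
with probability at most $g/\lambda+n\rho$. Since
$1+s/N\le(1+2Qg)s/n$, we have $n\rho\le1/(8Qg)$ if $C_0$ is large
enough. The expected number of repeats is therefore at most $N/4$.

We now define $S$. Let $(x,\tau)$ be an entry of $L^b$ that is not a
repeat. If $D_b(\tau)=k$, put $x$ in $S$. Otherwise $\tau$ is a leaf, and
we put $x$ in $S$ exactly when $T_x$ answers \emph{No} at $\tau$. No
other elements are in $S$.

With probability at least $\frac34$, all $Q$ lists have the property in
(P1) for $A=[m]$. In that case, apply it with $z=\phi(S)$ and $b=b_S$. We
obtain $N$ entries $(x,\tau)$ of $L^b$ such that $x$ follows $\tau$.
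Consider one that is not a repeat. If $D_b(\tau)<k$, then by the
definition of $S$ the query for $x$ is answered wrongly. Hence
$D_b(\tau)=k$, and $x\in F_k(S)$.

So the expected number of entries whose element is in $F_k(S)$ is at
least $\frac34N-\frac14N=N/2$. For some fixed rule $b$, the list $L^b$
accounts for at least $N/(2Q)$ of this expectation. A uniform position of
that list then holds an element of $F_k(S)$ with probability at least
$1/(2Qg)$.

Choose $\ell$ independent uniform positions of $L^b$. By (P2), we can
couple their elements with a uniform $X\in[m]^\ell$ so that at most
$g\ell^2/N$ coordinates differ in expectation. The expected number of
coordinates of $X$ that equal an earlier coordinate is at most
$\ell^2/m$. Let $\eps=1/(16Q^2g^3)$. For $\ell\le\eps n$, each of these
two losses is at most $\ell/(8Qg)$. Thus
$\E\,|F_k(S)\cap\{X_1,\dots,X_\ell\}|\ge\ell/(4Qg)\ge\eps\ell$.
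\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:lists}]
We use induction on the height of $\sigma$. If $\sigma$ is terminal, let
$g=\ceil{8/\delta}$, draw $gN$ independent points from $\mu$, and pair
each with $\sigma$. The number of points in $A$ has mean at least $8N$,
so by the Chernoff bound it is below $N$ with probability at most
$e^{-N}$. This gives (P1). For (P2), replace the point at each position
chosen a second time by a fresh sample. Property (P3) holds because every
source is $\mu$.

Now suppose $\sigma$ is not terminal. Let $\sigma_0$ be its default child
and $\sigma_1$ its other child, and write
$h(\omega)=h_\sigma(x(\omega))$. First draw a list $L_1$ for $\sigma_1$,
using $(\Omega,\mu)$ and the parameters $\delta/2$ and $2N$. Let $g_1$ be
its constant, and let its points be $\omega_1,\dots,\omega_M$, where
$M\le2g_1N$. Define a distribution $\mu'$ on $\Omega\times[M]$ as follows:
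\begin{quote}
choose $i\in[M]$ uniformly, choose $\omega$ from $\mu$ conditioned on
$h(\omega)=h(\omega_i)$, and output $(\omega,i)$.
\end{quote}
The point $(\omega,i)$ carries the element $x(\omega)$. Draw a list $L_0$
for $\sigma_0$, using $\mu'$ and the parameters $\delta/(4g_1)$ and
$N'=M+N+1$. Let $g_0$ be its constant. The list $L$ is $L_1$ followed by
$L_0$, with the indices $i$ erased. Its length is at most $gN$, where
$g=2g_1+g_0(2g_1+2)$.

\paragraph{(P1) holds.}
Let $A^\circ$ be the set of $\omega\in A$ for which
$\mu(A\mid h=h(\omega))\ge\delta/2$. The rest of $A$ has measure at most
$\delta/2$, so $\mu(A^\circ)\ge\delta/2$. Hence, except with probability
$2^{-2N}$, the list $L_1$ has the property in (P1) for $A^\circ$.

Fix $L_1$. Let $Z\subseteq[M]$ consist of at least $N$ positions whose
points are in $A^\circ$. Then
\[ \mu'(A\times Z)\ge\frac NM\cdot\frac\delta2\ge\frac\delta{4g_1}. \]
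There are at most $2^M$ such sets $Z$. Except with probability
$2^M2^{-N'}=2^{-N-1}$, the list $L_0$ has the property in (P1) for all
the sets $A\times Z$ at once. The two failure probabilities add up to at
most $2^{-N}$.

Suppose neither failure occurs, and consider any memory $z$. There are
$2N$ entries of $L_1$ whose points are in $A^\circ$ and whose elements
travel from $\sigma_1$ to their terminal nodes. If $N$ of them read the
non-default bit at $\sigma$, they also travel there from $\sigma$, and we
are done. Otherwise, let $Z$ be the set of positions of those that read
the default bit; then $|Z|\ge N$. At least $N'\ge N$ entries of $L_0$
have their points $(\omega,i)$ in $A\times Z$ and travel from $\sigma_0$
to their terminal nodes. Each has $h(\omega)=h(\omega_i)$ with $i\in Z$,
so it reads the default bit at $\sigma$, as required.

\paragraph{(P2) holds.}
Let $\mathcal K$ be the random transition that replaces a point by a
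sample from $\mu$ conditioned on having the same value of $h$. It
preserves $\mu$. Given $L_1$, a point of $L_0$ has distribution $\mu'$;
that is, after erasing the index, it is distributed as the result of
applying $\mathcal K$ to a uniform position of $L_1$. This gives the
first assertion.

For the second, condition on the set $I\subseteq[\ell]$ of choices that
fall in $L_0$. This set is independent of the lists. Given $L_1$, we can
replace the coordinates in $I$ by independent samples from $\mu'$ at a
cost of $g_0\ell^2/N'$ in distance. The resulting sequence is obtained by
taking $\ell$ independent uniform positions of $L_1$ and applying
$\mathcal K$ to the coordinates in $I$. It is therefore within
$g_1\ell^2/(2N)$ of $\mu^\ell$. The total is at most $g\ell^2/N$.

\paragraph{(P3) holds.}
For positions in $L_1$ this is the induction hypothesis. Let $x$ be the
element at a position of $L_0$. By induction, except with probability
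$g_0/\lambda$ we have $\nu(x)\le(\lambda^2(1+s/N))^{j-1}\mu'(x)$. It
remains to compare $\mu'(x)$ with $\mu(x)$.

For a location $v$, let $p(v)=\mu(h=v)$, and let $\pi(v)$ be the fraction
of positions $i$ of $L_1$ with $h(\omega_i)=v$. Then
$\mu'(x)/\mu(x)=\pi(v)/p(v)$ for $v=h_\sigma(x)$. Given $L_1$, this $v$
has distribution $\pi$; overall it has distribution $p$. Call $v$
\emph{light} if $p(v)<1/(\lambda s)$. As $h$ takes at most $s$ values,
$v$ is light with probability at most $1/\lambda$. Let $v'$ be a second
sample from $\pi$, independent of $v$ given $L_1$. Then
\[
 \E\left[\mathbf 1\{v\text{ not light}\}\frac{\pi(v)}{p(v)}\right]
 =\E\left[\frac{\mathbf 1\{v=v',\ v\text{ not light}\}}{p(v)}\right].
\]
The random variable on the right lies in $[0,\lambda s]$. If $v$ and $v'$
were independent samples from $p$, its mean would be at most $1$. By (P2)
for $L_1$ with $\ell=2$, their distribution is within total variation
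distance $2g_1/N$ of that one. So the mean is at most
$1+2g_1\lambda s/N\le2g_1\lambda(1+s/N)$. By Markov's inequality,
$\pi(v)/p(v)$ exceeds $\lambda^2(1+s/N)$ with probability at most
$(1+2g_1)/\lambda$. Since $g_0+1+2g_1\le g$, property (P3) follows.
\end{proof}

\section{Lower bound: Proof of Theorem~\ref{thm:lb}}\label{sec:lb}

The subsets of a fixed $n$-element set have different representations,
so $s\ge n$. Put $r=s/n$. The weight is at most $s$, so we may assume
$u\le r$. After complementing some memory locations and adjusting the
trees, we may also assume that every $\phi(S)$ has at most $un$ ones.

\begin{definition}
Let $\tau$ be a leaf. A set $R$ is a \emph{$\tau$-set} if there is a set
$S\supseteq R$, of size at most $n$, such that every $x\in R$ follows
$\tau$ under $\phi(S)$.
\end{definition}

The forcing lemma shows that $\tau$-sets are common for some $\tau$ with
many zeros. The next lemma shows that they are rare.

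\begin{lemma}\label{lm:count}
There is a constant $C_1=C_1(t)$ such that, if $\tau$ has at least $k$
zeros and $1\le j\le n$, then the number of $\tau$-sets of size $j$ is at
most $C_1^{\,n}\,(r^{t-k}u^k)^j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We may assume $m/n\ge C_0r^k$, since otherwise there is nothing to prove.
Apply Lemma~\ref{lm:forcing} with all defaults equal to $0$ and
$\ell=\floor{\eps n}$. With probability at least $\eps/2$, the sequence
$X$ contains at least $\eps\ell/2$ distinct elements of $F_k(S)$. Then at
least $j=\ceil{\eps\ell/2^{t+1}}$ of them follow the same leaf. So $X$
contains a $\tau$-set of size $j$, for some $\tau$ with at least $k$
zeros.

A uniform $X\in[m]^\ell$ contains a given set of size $j$ with
probability at most $(\ell/m)^j$. By Lemma~\ref{lm:count},
\[
 \frac\eps2\;\le\;2^tC_1^{\,n}\left(\frac{n\,r^{t-k}u^k}{m}\right)^{j}.
\]
For large $n$ we have $j\ge\eps^2n/2^{t+2}$. Taking $j$-th roots gives
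$m/n\le Cr^{t-k}u^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:count}]
Since $u\le r$, we may assume that $\tau$ has exactly $k$ zeros. We use
the following estimate. If $c\ge1$, then a set $H$ of size at most $cn$
has at most
\begin{equation}\label{eq:subsets}
 \sum_{i\le j}\binom{|H|}{i}\;\le\;c^j(1+1/c)^{|H|}\;\le\;c^je^n
\end{equation}
subsets of size at most $j$.

Write $h_i(x)$ for the location of the $i$-th probe of $T_x$ on the path
to $\tau$, and let $J_0=\{i:\tau_i=1\}$. Let $J_0\subseteq J\subseteq[t]$,
and let $Y$ be a set of elements whose trees answer Yes at $\tau$. Call
$R\subseteq Y$ \emph{realizable for $(J,Y)$} if there is a set $S$ of
size at most $n$ such that, under $z=\phi(S)$, every element of $R$
follows $\tau$, and
\[ z[h_i(y)]=\tau_i\qquad\text{for all $y\in Y$ and $i\in J$.} \]

\begin{claim}\label{cl:count}
Let $p=t-|J|$. There is a constant $c_p$, depending only on $p$ and $t$,
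such that for $0\le j\le n$ at most $c_p^{\,n}u^{pj}$ sets of size $j$
are realizable for $(J,Y)$.
\end{claim}

Let us first deduce the lemma. Let $R$ be a $\tau$-set of size $j$, and
put $B_i=h_i(R)$ for $i\in J_0$. By~\eqref{eq:subsets}, there are at most
$(r^je^n)^{t-k}$ possibilities for these sets. They determine the set $Y$
of all $y$ such that $T_y$ answers Yes at $\tau$ and $h_i(y)\in B_i$ for
every $i\in J_0$. The set $R$ is realizable for $(J_0,Y)$. So the claim,
with $p=k$, gives the lemma.

We prove the claim by induction on $p$. We may assume that some set is
realizable for $(J,Y)$; let $S$ be a witness. If $p=0$, every element of
$Y$ is accepted on $\phi(S)$. Hence $|Y|\le n$, and we can take $c_0=2$.

Let $p\ge1$, and put $\Gamma(y)=\{h_i(y):i\notin J\}$. Fix a maximal
$M\subseteq Y$ for which the sets $\Gamma(y)$, $y\in M$, are pairwise
disjoint, and let $H$ be their union. Note that $H$ is determined by $J$
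and $Y$ alone. If $\phi(S)$ is zero on all of $\Gamma(y)$, then $y$
follows $\tau$ and so belongs to $S$. Thus each $y\in M$ is in $S$ or has
a one in $\Gamma(y)$. It follows that $|M|\le n+un$ and $|H|\le2tun$.

By maximality, $\Gamma(x)$ meets $H$ for every $x\in Y$. So every
realizable $R$ can be partitioned into sets $R_i$, $i\notin J$, with
$h_i(R_i)\subseteq H$. Let $j_i=|R_i|$ and
$Y_i=\{y\in Y:h_i(y)\in h_i(R_i)\}$. The witness for $R$ shows that $R_i$
is realizable for $(J\cup\{i\},Y_i)$.

There are at most $(n+1)^t\le2^{tn}$ choices for the sizes $j_i$. For
each $i$ there are at most $(2tu)^{j_i}e^n$ choices for $h_i(R_i)$,
by~\eqref{eq:subsets}. This choice determines $Y_i$, and leaves at most
$c_{p-1}^{\,n}u^{(p-1)j_i}$ choices for $R_i$. Multiplying, we obtain the
claim with $c_p=2t(2ec_{p-1})^t$.
\end{proof}

\section{Random graphs: Proof of Theorem~\ref{thm:random}}
\label{sec:random}

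Let $k=\floor{t/2}+1$, so that $t-k+1\le k$. Take $\eps$ from
Lemma~\ref{lm:forcing}, and let $\ell=\floor{\eps n/(400\cdot2^t)}$. For
$X\in[m]^\ell$, let $\mathrm{col}(X)$ be the number of pairs of distinct
elements of $X$ that share a location.

\begin{definition}
The query scheme is \emph{typical} if it has the following two
properties.
\begin{enumerate}
\item[(T1)] Take any leaf, and any subsets $W_1,\dots,W_t$ of the $t$
  arrays on its path with $m\prod_i(|W_i|/s)\ge16ts$. Then more than $n$
  elements have, for every $i$, their location in the $i$-th of these
  arrays in $W_i$.
\item[(T2)] For uniform $X\in[m]^\ell$, we have
  $\E[\mathrm{col}(X)]\le\eps\ell/2$.
\end{enumerate}
\end{definition}

The theorem follows from the next two lemmas, in which its hypotheses are
assumed and $C$ is large.

\begin{lemma}\label{lm:typical}
A random query scheme is typical with probability at least $0.99$.
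\end{lemma}

\begin{lemma}\label{lm:nostore}
A typical query scheme admits no correct choice of the strings $\phi(S)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:typical}]
In (T1), the number of elements is binomial with mean at least $16ts$. By
the Chernoff bound it is at most $8ts$ with probability at most
$e^{-2ts}$. There are at most $2^t2^{ts}$ choices of the leaf and the
sets, and $n\le s$. So (T1) fails with probability at most $0.005$ for
large $s$. Averaged over both the scheme and $X$, the mean of
$\mathrm{col}(X)$ is at most $2^t\ell^2/s\le\eps\ell/400$. By Markov's
inequality, (T2) fails with probability at most $0.005$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:nostore}]
Suppose correct strings $\phi(S)$ exist. Let $b_S(\sigma)$ be a most
frequent bit of $\phi(S)$ in the array named by $\sigma$. By
Lemma~\ref{lm:forcing} and (T2), there are $S$ and $X$ with
\[ |F_k(S)\cap\{X_1,\dots,X_\ell\}|-\mathrm{col}(X)\ge\eps\ell/2. \]
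Hence $F_k(S)$ has at least $\eps\ell/2$ elements, no two of which share
a location. At least $\gamma n$ of them follow the same leaf $\tau$,
where $\gamma\in(0,\frac12]$ depends only on $t$. This leaf answers Yes,
and its path has at least $k$ default steps.

Let $W_i$ be the set of locations that hold $\tau_i$ in the $i$-th array
on the path. Then $|W_i|\ge\gamma n$ for every $i$, and $|W_i|\ge s/2$ at
each default step. Therefore
\[
 m\prod_i\frac{|W_i|}s\;\ge\;m\,2^{-k}\left(\frac{\gamma n}s\right)^{t-k}
 \;\ge\;16ts,
\]
because $m/n\ge C(s/n)^{t-k+1}$. By (T1), more than $n$ elements follow
$\tau$ and are accepted. This contradicts $|S|\le n$.
\end{proof}

\section{Upper bounds: Proof of Theorem~\ref{thm:ub}}\label{sec:ub}

All three schemes use $K$ arrays of $q$ bits, where $K$ depends only on
$k$. Each element has one location in each array, and $\Gamma(R)$ denotes
the set of locations of the elements of $R$. Among the arrays are
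$K_0=2^{k+1}-1$ \emph{tree arrays}, one for each string $\sigma$ of
length at most $k$. Those with $|\sigma|=k$ form the \emph{last level}.
The \emph{plain query} for $y$ makes $k+1$ probes. Having read $\sigma$,
it probes the location of $y$ in array $\sigma$, and it returns the last
bit it reads.

\begin{definition}[Admissible locations]
Let $N$ and $\Lambda$ be positive integers. The choice of locations is
\emph{$(N,\Lambda)$-admissible} if $|\Gamma(R)|\ge(K-k+1/\Lambda)|R|$ for
all $R\subseteq[m]$ with $|R|\le N$.
\end{definition}

\begin{lemma}\label{lm:exists}
If $N\le m$, $\Lambda\ge\lg(4m/N)$ and $q\ge2^{K+4}N(m/N)^{1/k}$, then
there is an $(N,\Lambda)$-admissible choice of locations.
\end{lemma}

\begin{lemma}\label{lm:steer}
Suppose the locations are $(N,\Lambda)$-admissible.
\begin{enumerate}
\item[(i)] If $E$ is a set of locations and $\Lambda|E|<N$, then at most
  $\Lambda|E|$ elements have $k$ or more locations in $E$.
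\item[(ii)] Let $S\subseteq W\subseteq[m]$ and $|W|\le N$. There is an
  assignment $z^*$ to the tree arrays, with at most $KN$ ones, under
  which the plain query for each $y\in W$ returns $1$ exactly when
  $y\in S$. All its ones on the last level lie in $\Gamma(S)$. Starting
  from the zero assignment, $z^*$ can be maintained with
  $O(\Lambda\lg(2N))$ changes each time an element is added to $W$, or an
  element of $W$ is added to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:exists}]
Choose all locations uniformly and independently, and put
$\eta=1/\Lambda\le\frac12$. Expose the $Kj$ locations of a set of size
$j\le N$ one at a time. Each coincides with an earlier one with
probability at most $j/q$. The set violates admissibility only if there
are more than $(k-\eta)j$ coincidences. So the probability of failure is
at most
\[
 \sum_{j=1}^N\left[\frac{em}j\,2^K\left(\frac jq\right)^{k-\eta}\right]^j .
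\]
Since $k-\eta\ge1$, the bracket is largest at $j=N$, where it is at most
$\frac e{16}(m/N)^{\eta/k}\le\frac e8$. The sum is less than $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:steer}]
(i) Otherwise there is a set $R$ of $j=\floor{\Lambda|E|}+1\le N$ such
elements. Then $|\Gamma(R)|\le|E|+(K-k)j<(K-k+1/\Lambda)j$, which is
impossible.

(ii) Let $\beta=K_0-k$. We let each element of $W$ \emph{own} $\beta$ of
its tree locations, with no location owned twice. Unowned locations hold
$0$.

An element can then force its plain query to return either bit, whatever
the other locations hold. Indeed, in a tree with $j+1$ levels of probes,
it is enough that at most $j$ nodes be outside our control. This is clear
for $j=0$. For $j\ge1$, if we control the root, we move to a subtree with
at most $j-1$ such nodes; if we do not, both subtrees have at most $j-1$
of them. On the last level the element writes the desired answer in all
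the locations it owns. This gives the stated properties of $z^*$.

It remains to assign and maintain the owners. Suppose $y\in W$ needs one
more location. Let $R_0=\{y\}$, and let $R_{i+1}$ consist of $R_i$ and
the owners of its tree locations. By admissibility, $R_i$ has at least
$(\beta+1/\Lambda)|R_i|$ tree locations. If all of them are owned, then
$|R_{i+1}|\ge(1+\frac1{\beta\Lambda})|R_i|$. Since $|W|\le N$, an unowned
location appears within $O(\Lambda\lg(2N))$ rounds. Shifting ownership
along a shortest path to it gives $y$ one more location, and every other
element keeps as many as it had. A new element does this $\beta$ times.
Only the elements on these paths need to rewrite their locations. When an
element of $W$ is added to $S$, it alone needs to do so.
\end{proof}

In parts (a) and (b) we will choose $N$ and assume that $N\le m$. If
$N>m$, the characteristic vector already meets the claimed bounds.

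\subsection{Few changes: part (a)}

Add $k-1$ \emph{filter arrays} to the tree arrays, so that $K=K_0+k-1$.
Let $\Lambda=\ceil{\lg(4m/n)}$ and $N=\Lambda Kn+1$, and take admissible
locations with $q$ as small as Lemma~\ref{lm:exists} allows. The space is
$Kq=O(\Lambda n(m/n)^{1/k})$. A query answers Yes if its $k-1$ filter
locations hold $1$ and its plain query returns $1$. This takes $2k$
probes.

To store $S$, write $1$ in exactly those filter locations that lie in
$\Gamma(S)$. Let $E$ be the part of $\Gamma(S)$ in the filter arrays and
on the last level. Let $W$ be the set of elements with at least $k$
locations in $E$. Then $S\subseteq W$, and $|W|\le\Lambda K|S|$ by
Lemma~\ref{lm:steer}~(i). Fill the tree arrays using
Lemma~\ref{lm:steer}~(ii). Every member is accepted. Any accepted element
has read $k$ locations of $E$, so it lies in $W$; its plain query is then
correct, and it is a member.

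As $S$ grows, so does $W$. During $j$ insertions, at most $\Lambda Kj$
elements enter $W$. The total number of changes is
$O(j\Lambda^2\lg m)=O(j\lg^3m)$.

\subsection{Checking part of an address: part (b)}

From now on there are no filter arrays, so $K=K_0$, and
$\Lambda=\ceil{\lg4m}$. We call the index of a location within its array
its \emph{address}. Parts (b) and (c) share the following plan. Given
$S$, we declare a small set of addresses \emph{special}, including all
addresses of members. Let $W\supseteq S$ be the set of elements with at
least $k$ special addresses, and take $z^*$ from Lemma~\ref{lm:steer}.
We store $z^*$ at the special addresses and on the last level. The other
locations are filled with hints.

A query makes the first $k$ probes of the plain query, then some
\emph{checks}, and then the last probe of the plain query. It answers Yes
if all the checks and the last probe return $1$. We will ensure that
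\begin{equation}\label{eq:checks}
 \text{the checks all return $1$ exactly when the first $k$ addresses
 probed are special.}
\end{equation}
This makes the scheme correct. A member passes the checks. Any element
that passes them lies in $W$ and reads only bits of $z^*$ in the tree
arrays, so its last probe gives the right answer.

For part (b), let $N=\Lambda K(kKn)^k+1$, and let $p$ be the least
integer with $p^k\ge2^{K+4}N(m/N)^{1/k}$. Take $q=p^k$, and view an
address as $k$ \emph{blocks} from $[p]$. Let $B$ be the set of all blocks
that occur in addresses of members; then $|B|\le kKn$. The special
addresses are those in $B^k$. By Lemma~\ref{lm:steer}~(i), $|W|<N$.

The hint at a non-special address is $0$ if one of its first $k-a$ blocks
is outside $B$, and $1$ otherwise. In the second case one of the last $a$
blocks is outside $B$, and $a\le k-a$. So the query proceeds as follows.
After reading $0$ it notes the first $k-a$ blocks of the address, and
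after reading $1$ it notes the last $k-a$. In either case, the address is
special exactly when all the noted blocks are in $B$. We store the
characteristic vector of $B^k\subseteq[p]^k$ in one more table. Each
probe into it tests $k$ blocks, so $k-a$ checks test all $k(k-a)$ noted
blocks. This gives~\eqref{eq:checks}.

There are $k+(k-a)+1$ probes. The space is
$O(p^k)=m^{1/k}(n\lg m)^{O(1)}$. The number of ones is at most
\[ KN+K|B|^{k-a}p^a+|B|^k\;\le\;m^{a/k^2}(n\lg m)^{O(1)}. \]

\subsection{Checking a signed sum: part (c)}

Let $L=\ceil{(\lg m)/n}$. Since $n=o(\lg m)$, we have $L\to\infty$ and
$L^n=m^{o(1)}$. Let $N=\Lambda K(kKn)^kL^{Kn}+1=m^{o(1)}$, and define $p$
from $N$ as before. Let $\kappa$ be the least positive integer with
$L^\kappa\ge p^a$; then $\kappa=o(\lg m)$. An address now consists of
$k-a$ blocks from $[p]$ and a vector in $\{0,\dots,L-1\}^\kappa$. Thus
$p^k\le q\le Lp^k$.

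Let $B$ be the set of blocks in addresses of members. Let
$P\subseteq\mathbb R^\kappa$ be the linear span of the vectors in these
addresses, so that $\dim P\le Kn$. An address is special if its blocks
are in $B$ and its vector is in $P$. A point of $P$ is determined by a
suitable set of $\dim P$ coordinates. Hence there are at most
$(kKn)^kL^{Kn}$ special addresses, and again $|W|<N$.

Choose a linear functional $f$ that vanishes on $P$ and is non-zero at
every point of $\{0,\dots,L-1\}^\kappa$ outside $P$. The hint at a
non-special address is $0$ if one of its blocks is outside $B$. Otherwise
its vector $v$ is outside $P$, and the hint is $1$ if $f(v)>0$ and $0$ if
$f(v)<0$.

Suppose a query has read the bits $\sigma_1,\dots,\sigma_k$, at addresses
with vectors $v_1,\dots,v_k$. It tests the $k(k-a)$ blocks of these
addresses with $k-a$ checks, as in part (b). With one more check it tests
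whether
\[ \sum_{i=1}^k(2\sigma_i-1)v_i\in P. \]
For this we store the characteristic vector of the points of $P$ in
$\{-kL,\dots,kL\}^\kappa$. If all $k$ addresses are special, the checks
succeed. Conversely, suppose they succeed. All the blocks are in $B$, so
each term $(2\sigma_i-1)f(v_i)$ is non-negative, and it is zero only if
$v_i\in P$. These terms add up to zero. Hence every $v_i$ is in $P$,
and~\eqref{eq:checks} holds.

There are $2k-a+2$ probes. The new table has at most
$(3kL)^\kappa=m^{a/k^2+o(1)}$ bits, so the total space is $m^{1/k+o(1)}$.
The number of ones is at most
\[ KN+K|B|^{k-a}L^\kappa+|B|^k+(3kL)^\kappa\;\le\;m^{a/k^2+o(1)}. \]
This completes the proof of Theorem~\ref{thm:ub}.

\begin{remark}
The factor of two in Theorem~\ref{thm:lb} is particular to bits. Suppose
a cell may also hold a third symbol, which makes a query reject at once.
Take $\Lambda$ and $N$ as in part (a), use only the tree arrays, and let
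$W$ be the set of elements with at least $k$ locations in $\Gamma(S)$.
Store $z^*$ on $\Gamma(S)$ and the third symbol everywhere else. Only
$O(n)$ cells differ from the third symbol, and $k+1$ probes suffice for
space $O(n(m/n)^{1/k}\lg\frac{2m}n)$. With bits, a scheme of weight
$O(n)$ and this much space needs at least $2k-1$ probes, once $n$ and
$m/n$ are large.
\end{remark}

\end{document}
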